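\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=0.8in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\up}{up}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathscr H}
\newcommand{\bi}{\mathbf i}
\newcommand{\eps}{\epsilon}
\newcommand{\EE}{\mathsf E}
\newcommand{\FF}{\mathsf F}
\newcommand{\VV}{\mathbb V}

\title{Specht modules labelled by hook bipartitions and by pairs of rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
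\maketitle

\begin{abstract}
Sutton determined composition series for the level two Specht modules labelled by hook bipartitions $((n-m),(1^m))$ in quantum characteristic $e\geqslant3$. We remove the restriction on $e$. When $e=2$ these are also the Specht modules labelled by pairs of rows $((a),(b))$, and we treat the latter for every integer $e\geqslant2$, every bicharge and every field. We give closed formulae for the action of the Khovanov--Lauda--Rouquier generators, describe all submodules and endomorphisms in terms of tensor powers of the natural $SL_2$-module, and construct an explicit composition series.
\end{abstract}

\section{Introduction}

Composition series of Specht modules are known only for special families. For the symmetric group, one such family consists of the hook representations. Peel \cite{P} showed that in odd characteristic they have at most two composition factors, and found these factors using homomorphisms between consecutive hooks. Characteristic two is a different problem. There hook representations can be decomposable \cite{Mur}, as can their analogues for Hecke algebras in quantum characteristic two \cite{Spe}.

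Brundan and Kleshchev \cite{BK} identified cyclotomic Hecke algebras with quotients of the graded algebras of Khovanov--Lauda \cite{KL} and Rouquier \cite{Rou}. Their Specht modules are graded \cite{BKW} and have homogeneous presentations \cite{KMR}. Sutton \cite{S1} used these presentations to extend Peel's theorem to the hook bipartitions $((n-m),(1^m))$, assuming that the quantum characteristic $e$ is at least three. Her composition series fall into four cases and have length at most four. The graded decomposition numbers are in \cite{S2}, under the same assumption.

We settle the remaining case $e=2$ over an arbitrary field. Here $S_{((n-m),(1^m))}\cong S_{((n-m),(m))}$, and we work with $S=S_{((a),(b))}$ for all $e\geqslant2$. We describe every submodule of $S$ (Theorem~\ref{lattice}), construct a composition series (Theorem~\ref{main}) and determine $\End(S)$ (Theorem~\ref{endo}). The module $S$ has at most five layers, indexed by \emph{types} $\tau$. Its composition factors $D_\tau(t)$ have graded multiplicities
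\[
[S:D_\tau(t)]_q=q^{\deg\tau}\dim T(t)_{d_\tau},
\]
where $T(t)$ is an indecomposable tilting module for $SL_2$ and $d_\tau$ is an explicit weight. For hook bipartitions with $e=2$, Sutton's four cases reappear, but her simple factors are replaced by layers of unbounded length (Theorem~\ref{hooks}).

The closest earlier results are as follows. When $\kappa_1=\kappa_2$ and $a\equiv b\pmod e$, Speyer and Sutton \cite{SS} found decomposable modules $S$. Muth, Speyer and Sutton \cite{MuSS} related these to Schur algebras, obtaining their graded decomposition numbers and, under restrictions on the characteristic or on $\min(a,b)$, their structure. Over $\mathbb C$, Pinet and Saint-Aubin \cite{PS} found the Loewy diagrams of periodic XXZ spin chains, which are the affine Temperley--Lieb counterparts of our modules. Decomposition numbers of the blob algebra are known in positive characteristic \cite{CGM,LP} and are closely related to our multiplicities. What is new here is therefore the module structure in positive characteristic, for all parameters, more than the multiplicities themselves.

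We borrow several ideas. Alcove paths are standard for the blob algebra \cite{CGM,LP}, and our deformation of $S$ is a seminormal form in the spirit of \cite{HM}. The maps in Theorem~\ref{action} are, up to signs and boundary terms, those of annular Khovanov homology \cite{APS}, whose $\mathfrak{sl}_2$-symmetry and equivariant version appear in \cite{GLW,Akh}. For related actions of Khovanov--Lauda--Rouquier algebras see \cite{BS,QR}. Our series passes through Temperley--Lieb cell modules, whose submodule lattices are known \cite{KS,MSS}; we prove directly the part that we need.

We do not translate the labels $(\tau,t)$ into regular bipartitions. Also, in small characteristic we describe the submodule lattice by linear conditions and not by a finite diagram. Proposition~\ref{wild} shows that the lattice can be infinite.

Section~\ref{sec:hecke} recalls the algebras and modules, and Section~\ref{sec:comb} sets up the combinatorics. In Section~\ref{sec:rows} we compute the action on $S$ and its submodules. Section~\ref{sec:comp} gives the composition series and ends with the four cases for hook bipartitions.

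\section{Hecke algebras}\label{sec:hecke}

Throughout, $\F$ is a field of characteristic $p\geqslant0$, $e\geqslant2$ is an integer and $I=\mathbb Z/e\mathbb Z$.

\subsection{Khovanov--Lauda--Rouquier algebras}

For $i\neq j$ in $I$, let $R_{ij}(y,y')$ be $y'-y$ if $j=i+1$, and $1$ otherwise. Set $Q_{ij}(y,y')=R_{ij}(y,y')R_{ji}(y',y)$ and $Q_{ii}=0$. The algebra $\HH_n$ has generators $e(\bi)$ for $\bi\in I^n$, $y_1,\dots,y_n$ and $\psi_1,\dots,\psi_{n-1}$. The $e(\bi)$ are orthogonal idempotents with sum $1$, and the $y_r$ commute with them and with each other. The element $\psi_r$ commutes with $y_s$ for $s\neq r,r+1$ and with $\psi_s$ for $|r-s|>1$. The remaining relations are
\begin{gather*}
\psi_re(\bi)=e(s_r\bi)\psi_r,\qquad \psi_r^2e(\bi)=Q_{i_ri_{r+1}}(y_r,y_{r+1})e(\bi),\\
(\psi_ry_{r+1}-y_r\psi_r)e(\bi)=(y_{r+1}\psi_r-\psi_ry_r)e(\bi)=\delta_{i_r,i_{r+1}}e(\bi),\\
(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})e(\bi)=\delta_{i_r,i_{r+2}}\frac{Q_{i_ri_{r+1}}(y_r,y_{r+1})-Q_{i_ri_{r+1}}(y_{r+2},y_{r+1})}{y_{r+2}-y_r}e(\bi).
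\end{gather*}
These are the conventions of \cite{S1}. The grading has $\deg y_r=2$ and $\deg\psi_re(\bi)=-c_{i_r,i_{r+1}}$, where $(c_{ij})$ is the Cartan matrix of type $A^{(1)}_{e-1}$.

For any field $K\supseteq\F$, the algebra $\HH_n$ acts on $\bigoplus_{\bi\in I^n}K[y_1,\dots,y_n]$ by the polynomial representation \cite{KL,Rou}. Here $e(\bi)$ is a projection, $y_r$ acts by multiplication, and
\begin{equation}\label{poly}
(\psi_rf)_{\bi}=\begin{cases}(f_\bi-s_rf_\bi)/(y_{r+1}-y_r)&\text{if }i_r=i_{r+1},\\ R_{i_ri_{r+1}}(y_r,y_{r+1})\,s_rf_{s_r\bi}&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Graded Specht modules}

Fix a bicharge $(\kappa_1,\kappa_2)\in I^2$ and integers $a,b\geqslant0$ with $n=a+b\geqslant1$. By \cite{KMR}, the column Specht module $S=S_{((a),(b))}$ has dimension $\binom nb$ and is generated by a vector $z$ subject to
\begin{equation}\label{pres}
e(\kappa_2,\dots,\kappa_2+b-1,\kappa_1,\dots,\kappa_1+a-1)z=z,\qquad y_rz=0\text{ for all }r,\qquad\psi_rz=0\text{ for }r\neq b.
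\end{equation}
The action factors through the level two cyclotomic quotient of $\HH_n$, so we may compute submodules and endomorphisms over $\HH_n$.

The module $S_{((a),(1^b))}$ has the same presentation, except that its first $b$ residues are $\kappa_2,\kappa_2-1,\dots$. Hence $S_{((a),(1^b))}\cong S$ when $e=2$, as noted in \cite{SS,MuSS}. Our grading will differ from that of \cite{BKW} by an overall shift.

\section{Combinatorics}\label{sec:comb}

\subsection{Tableaux and paths}

We identify the signs $\pm$ with $\pm1$. A \emph{path} is a sequence $\eps\in\{+,-\}^n$ with $a$ plus signs. It records the standard tableau whose first component contains those $r$ with $\eps_r=+$. Write $\bi(\eps)=(i_1,\dots,i_n)$ for the residue sequence of this tableau.

Choose $x_0\in\{0,\dots,e-1\}$ congruent to $\kappa_1-\kappa_2$, and set $x_r=x_0+\eps_1+\dots+\eps_r$. The endpoint $x_n$ does not depend on $\eps$. Multiples of $e$ are called \emph{walls}. The residues of the next nodes in the two rows differ by $x_{r-1}$ just before step $r$. Therefore
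\begin{equation}\label{res}
\begin{aligned}
i_{r+1}=i_r&\iff\eps_r\neq\eps_{r+1}\text{ and $x_{r-1}$ is a wall},\\
i_{r+1}=i_r+1&\iff\eps_r=\eps_{r+1}\text{ or $x_r$ is a wall}.
\end{aligned}
\end{equation}
Moreover, $\bi(s_r\eps)=s_r\bi(\eps)$ if $\eps_r\neq\eps_{r+1}$.

Cut a path into \emph{pieces} at the times when it is on a wall. A piece joining two different walls is a \emph{crossing}, and a piece joining a wall to itself is a \emph{return}. A return of length two is \emph{short}. A piece which only ends on a wall is \emph{initial}, and one which only starts on a wall is \emph{final}. A path which meets no wall is a single \emph{free} piece. The \emph{sign} of a final piece is its first step. The sign of a crossing, return or initial piece is its last step.

\subsection{Types and shapes}

A path meeting a wall has \emph{type} $\tau=(\alpha,\beta)$, where $\alpha$ and $\beta$ are the signs of its initial and final pieces, taken to be $0$ if the piece is absent. The type determines the first wall $w_\tau$ and the last wall $w'_\tau$ met by the path. Put
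\[
d_\tau=(w'_\tau-w_\tau)/e,\qquad
N_\tau=\max\{N\equiv d_\tau\ (\mathrm{mod}\ 2)\ :\ |x_0-w_\tau|+Ne+|x_n-w'_\tau|\leqslant n\}.
\]
Let $\deg\tau\in\{0,1,2\}$ count how many of the conditions $\alpha=+$ and $\beta=-$ hold. Free paths exist exactly when $e\geqslant3$ and $0<x_0,x_n<e$. They have type $o$, and we set $d_o=N_o=0$ and $\deg o=1$.

The \emph{shape} of a path is $P=(P_0,\dots,P_n)$, where $P_r\in[0,e]$ is the distance from $x_r$ to $2e\mathbb Z$. A shape is cut into pieces in the same way as a path. Let $k(P)$ and $h(P)$ be its numbers of crossings and returns.

\begin{lem}\label{shapes}
Two paths have the same residue sequence if and only if they have the same shape. All paths of shape $P$ have the same type $\tau$. They correspond to the ways of giving the returns arbitrary signs and the crossings signs with sum $d_\tau$.
\end{lem}

\begin{proof}
If $x_{r-1}$ is not a wall, then $\eps_r$ is determined by the earlier steps together with either $i_r$ or $P_r$. Negating all steps of a piece which starts on a wall changes neither the residues nor the shape. So both conditions say that the two paths differ by such negations.

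Negating a return fixes $x_n$, and negating a crossing changes it by $\pm2e$. Negating a final piece changes it by a non-zero amount of absolute value less than $2e$. As $x_n$ is fixed, the final piece cannot be negated, and the lemma follows.
\end{proof}

The \emph{core} of $P$ is $c(P)=(\tau,k(P))$. A shape meeting a wall is \emph{tight} if its returns are short and its other pieces are monotone. The cores which occur are the pairs $(\tau,k)$ with
\[
|d_\tau|\leqslant k\leqslant N_\tau,\qquad k\equiv d_\tau\pmod2.
\]
For $\tau\neq o$, each of these is the core of a tight shape. Such a shape is specified by distributing its short returns, in any way, among the $k+1$ positions before, between and after the crossings.

We say that $P$ has a \emph{corner} at $r$ if $P_{r-1}=P_{r+1}\notin\{0,e\}$. \emph{Flipping} the corner replaces $P_r$ by $2P_{r-1}-P_r$ and gives a sequence $s_rP$.

\section{Specht modules labelled by pairs of rows}\label{sec:rows}

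\subsection{A homogeneous basis of $S$}

Let $u$ be an indeterminate, and let $\mathcal F$ be the $\F(u)$-space with a basis $[\eps]$ indexed by paths.

\begin{lem}\label{deform}
There is an action of $\HH_n$ on $\mathcal F$ as follows. The idempotent $e(\bi)$ projects onto the paths with residue sequence $\bi$. The element $y_r$ multiplies $[\eps]$ by $u$ if $\eps_r=+$, and by $0$ otherwise. If $\eps_r=\eps_{r+1}$ then $\psi_r[\eps]=0$, and if $\eps_r\neq\eps_{r+1}$ then
\[
\psi_r[\eps]=\begin{cases}
\eps_{r+1}u^{-1}([\eps]+[s_r\eps])&\text{if $x_{r-1}$ is a wall},\\
\eps_ru\,[s_r\eps]&\text{if $s_r\eps$ is on a wall at time $r$},\\
[s_r\eps]&\text{otherwise}.
\end{cases}
\]
\end{lem}

\begin{proof}
Take the polynomial representation over $\F(u)$. Let $f(\eps)$ be the value of $f_{\bi(\eps)}$ at the point where $y_r=u$ if $\eps_r=+$ and $y_r=0$ otherwise. These points are distinct, so $f\mapsto\sum_\eps f(\eps)[\eps]$ is surjective.

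By \eqref{poly} and \eqref{res}, we have $(\psi_rf)(\eps)=0$ if $\eps_r=\eps_{r+1}$. Otherwise $(\psi_rf)(\eps)$ equals $(f(\eps)-f(s_r\eps))/(\eps_{r+1}u)$ if $x_{r-1}$ is a wall, $\eps_{r+1}uf(s_r\eps)$ if $x_r$ is a wall, and $f(s_r\eps)$ in the remaining case. Thus the kernel is a submodule, and the action on the quotient is as stated.
\end{proof}

For a path $\eps$ of a given shape, write $[\eps]$ as a tensor product over its pieces, with a factor $[\sigma]$ for a piece of sign $\sigma$. We change basis in each factor:
\[
\begin{array}{l|ll|l}
\text{piece}&\text{sign }+&\text{sign }-&\text{degrees}\\\hline
\text{crossing}&v_+=u[+]&v_-=[-]&0,\ 0\\
\text{return}&Y=u[+]&1=[+]+[-]&1,\ -1\\
\text{initial}&\iota_+=u[+]&\iota_-=[-]&1,\ 0\\
\text{final}&\varphi_+=[+]&\varphi_-=[-]&0,\ 1
\end{array}
\]
The unchanged vector of a free piece is denoted by $o$ and has degree $1$. Let $f_\eps$ be the tensor product of the new vectors belonging to the pieces of $\eps$, and let $\mathcal L$ be the $\F[u]$-span of all $f_\eps$.

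Let $V$ be the $\F$-space with basis $v_\pm$, where $v_\pm$ has weight $\pm1$, and let $H=\F[Y]/(Y^2)$. Define
\[
\cup=v_-\otimes v_+-v_+\otimes v_-,\qquad
\cap(v_-\otimes v_+)=1,\quad\cap(v_+\otimes v_-)=-1,\quad\cap(v_\pm\otimes v_\pm)=0.
\]
For each core put $X_{\tau,k}=(V^{\otimes k})_{d_\tau}$, the subspace of weight $d_\tau$. By Lemma~\ref{shapes},
\begin{equation}\label{decomp}
\mathcal L/u\mathcal L=\bigoplus_PS_P,\qquad S_P=X_{c(P)}\otimes H^{\otimes h(P)}.
\end{equation}
Here we suppress $\iota_\pm$, $\varphi_\pm$ and $o$, which are determined by the type. Thus $X_{\tau,k}$ lies in degree $\deg\tau$.

\subsection{The action of $\HH_n$ on $S$}

Flipping a corner may join two consecutive pieces, or split one piece into two. We attach maps $\mu$ and $\nu$ to these operations. In the table, $\xi$ is a basis vector of a crossing, an initial piece or a final piece. Basis vectors which are not listed are sent to zero.
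\[
\begin{array}{c|l|l|l}
&\text{the two pieces}&\mu\text{ (joining)}&\nu\text{ (splitting)}\\\hline
\text{(a)}&\text{$\xi$ and a return, in either order}&\xi\otimes1\mapsto\xi&\xi\mapsto-\xi\otimes Y\\
\text{(b)}&\text{two returns}&\text{multiplication in }H&1\mapsto-1\otimes Y-Y\otimes1,\ \ Y\mapsto-Y\otimes Y\\
\text{(c)}&\text{two crossings}&\zeta\mapsto\cap(\zeta)Y&1\mapsto\cup\\
\text{(d)}&\text{initial, crossing}&\iota_-\otimes v_+\mapsto\iota_+&\iota_-\mapsto-\iota_+\otimes v_-\\
\text{(e)}&\text{crossing, final}&v_-\otimes\varphi_+\mapsto\varphi_-&\varphi_+\mapsto-v_+\otimes\varphi_-\\
\text{(f)}&\text{initial, final}&\iota_-\otimes\varphi_+\mapsto o&o\mapsto-\iota_+\otimes\varphi_-
\end{array}
\]
In (f), $\nu$ is zero if the new shape has type $(-,+)$.

\begin{thm}\label{action}
The lattice $\mathcal L$ is stable under $\HH_n$, and $S\cong\mathcal L/u\mathcal L$ as graded modules, up to a shift. The spaces $S_P$ are the non-zero images of the $e(\bi)$, and the other generators act on $S_P$ as follows.
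\begin{enumerate}
\item If step $r$ lies in a return, then $y_r$ multiplies that factor by $\pm Y$, with sign $+$ for the last step. Otherwise $y_r$ acts as zero.
\item If steps $r$ and $r+1$ form a short return, then $\psi_r$ acts on that factor by $Y\mapsto1\mapsto0$.
\item If $P$ has a corner at $r$, then $\psi_r$ maps $S_P$ to $S_{s_rP}$, which is taken to be zero if no path has shape $s_rP$. It acts as $\id$, $\mu$, $\nu$ or $\nu\mu$ according as neither shape, only $P$, only $s_rP$ or both shapes are on a wall at time $r$. The last case requires $e=2$.
\item In all other cases $\psi_r$ acts as zero.
\end{enumerate}
\end{thm}

\begin{proof}
We first compute in $\mathcal F$ using Lemma~\ref{deform}. View the factor of a return as the algebra of functions of its sign, so that $Y^2=uY$. On this factor $y_r$ multiplies by $Y$ or $u-Y$, and on any other basis vector it multiplies by $0$ or $u$. On a short return, $\psi_r[\sigma]=\sigma u^{-1}\cdot 1$. If $P_{r-1}\neq P_{r+1}$, every path of shape $P$ has $\eps_r=\eps_{r+1}$. This proves parts 1, 2 and 4.

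Now consider two pieces with signs $\sigma,\sigma'$ meeting on a wall at time $r$. We have $\eps_r\neq\eps_{r+1}$ exactly when $\sigma'=\sigma$ if the second piece is a return, and exactly when $\sigma'=-\sigma$ if it is not. Call such pairs of signs admissible. Let $\mu$ send $[\sigma]\otimes[\sigma']$ to the vector of the joined piece if the pair is admissible, and to zero otherwise. Let $\nu$ send the vector of the joined piece to $-\sigma u[\sigma]\otimes[\sigma']$. Lemma~\ref{deform} says that part 3 holds in $\mathcal F$ with these maps.

It remains to express them in the new bases. Note that $-\sigma u[\sigma]$ is $-Y$ or $u-Y$ on a return. We obtain the following.
\begin{itemize}
\item[(a)] $\mu(\xi\otimes1)=\xi$ and $\mu(\xi\otimes Y)\in\{0,u\xi\}$, while $\nu(\xi)$ is $-\xi\otimes Y$ or $\xi\otimes(u-Y)$.
\item[(b)] $\mu$ is multiplication, $\nu(1)=u\,1\otimes1-1\otimes Y-Y\otimes1$ and $\nu(Y)=-Y\otimes Y$.
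\item[(c)] $\mu(v_-\otimes v_+)=Y$, $\mu(v_+\otimes v_-)=u-Y$, $\nu(1)=\cup$ and $\nu(Y)=u\,v_-\otimes v_+$.
\end{itemize}
In (d), (e) and (f) the values in the table hold exactly, and the only other non-zero values are
\begin{align*}
\mu(\iota_+\otimes v_-)&=u\iota_-,&\mu(v_+\otimes\varphi_-)&=u\varphi_+,&\mu(\iota_+\otimes\varphi_-)&=uo,\\
\nu(\iota_+)&=u\,\iota_-\otimes v_+,&\nu(\varphi_-)&=u\,v_-\otimes\varphi_+,&\nu(o)&=u\,\iota_-\otimes\varphi_+.
\end{align*}
Hence $\mathcal L$ is stable, and reduction modulo $u$ gives the table. All the maps $\mu$ and $\nu$ have degree $1$, so $\mathcal L/u\mathcal L$ is a graded module.

Order paths by comparing their heights $x_r$ pointwise. The least path $\eps^0$ consists of $b$ minus signs followed by $a$ plus signs. It has no return of sign $-$, so $f_{\eps^0}$ is a multiple of $[\eps^0]$. By Lemma~\ref{deform}, $f_{\eps^0}$ satisfies \eqref{pres} modulo $u$. We obtain a homomorphism $S\to\mathcal L/u\mathcal L$ between spaces of equal dimension.

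To see that it is onto, let $\up(\eps)$ count the plus steps of $\eps$ which end on a wall. Then $f_\eps$ equals $u^{\up(\eps)}[\eps]$ plus lower terms. Suppose that $(\eps_r,\eps_{r+1})=(-,+)$. In the three cases of Lemma~\ref{deform}, $\up(s_r\eps)-\up(\eps)$ is $-1$, $1$ and $0$, respectively. If $\eps'<\eps$, then $\eps'$ and $s_r\eps'$ are both less than $s_r\eps$. Hence $\psi_rf_\eps$ equals $\pm f_{s_r\eps}$ plus a combination of lower $f_{\eps'}$, and the coefficients lie in $\F[u]$ because $\mathcal L$ is stable. By induction, $f_{\eps^0}$ generates $\mathcal L/u\mathcal L$.
\end{proof}

From now on we identify $S$ with \eqref{decomp}.

\subsection{Submodules of $S$}

\begin{defn}
Let $X_\tau=\bigoplus_kX_{\tau,k}$ and $\mathcal X=\bigoplus_\tau X_\tau$. The following are the \emph{elementary maps}. Each is included whenever both of its cores occur.
\begin{itemize}
\item[(E1)] The maps $X_{\tau,k}\to X_{\tau,k\mp2}$ which apply $\cap$ to two adjacent factors, or insert $\cup$ in some position.
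\item[(E2)] The maps $X_{(-,\beta),k}\to X_{(+,\beta),k\mp1}$ which delete a leading $v_+$ (killing tensors that start with $v_-$), or insert a leading $v_-$.
\item[(E3)] The maps $X_{(\alpha,+),k}\to X_{(\alpha,-),k\mp1}$ which delete a trailing $v_-$ (killing tensors that end with $v_+$), or insert a trailing $v_+$.
\item[(E4)] The identity maps $X_{(-,+),0}\to X_{o,0}\to X_{(+,-),0}$ and, if $e=n=2$, the identity map $X_{(-,+),0}\to X_{(+,-),0}$.
\end{itemize}
Let $\mathscr C\subseteq\End_\F(\mathcal X)$ be generated by these maps and the projections $1_c$ onto the summands $X_c$.
\end{defn}

Let $\mathscr A$ be the image of $\HH_n$ in $\End_\F(S)$. We extend maps defined on $S_P$ by zero on the other summands.

\begin{lem}\label{link}
If $P$ and $Q$ have the same core, then $\mathscr A$ contains $\id\otimes g:S_P\to S_Q$ for every linear map $g:H^{\otimes h(P)}\to H^{\otimes h(Q)}$.
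\end{lem}

\begin{proof}
Write $P\leadsto Q$ for this property, which is transitive. If $P$ is tight then $P\leadsto P$, because the operators in parts 1 and 2 of Theorem~\ref{action} generate $\End_\F(H)$ on each short return.

Suppose that two tight shapes differ by moving a short return past one crossing. Up to symmetry, they contain the segments
\[
0,1,0,1,2,\dots,e\qquad\text{and}\qquad0,1,\dots,e-1,e,e-1,e.
\]
Flipping the corners at local times $2,3,\dots,e$ in turn changes the first segment into the second. The corresponding product of generators acts by $1\otimes v\mapsto-v\otimes Y$ and $Y\otimes v\mapsto0$, by row (a). So we obtain $\id\otimes g$ for one non-zero $g$, and hence for all $g$. The reverse flips work in the same way. This proves the lemma for tight shapes.

Next let $P$ meet a wall. Define the \emph{base} of a piece to be the wall where it starts, or the wall where it ends if it is initial. We use induction on the sum over $r\geqslant1$ of the distance from $P_r$ to the base of the piece containing step $r$. If $P$ is not tight, some piece has an interior corner, at a time $r$, which points away from its base. Flipping it gives a shape $P'$ with the same core and a smaller sum, since the flip either creates no wall contact or splits off a return at the base.

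By rows (a) and (b), $\psi_r:S_{P'}\to S_P$ has the form $\id\otimes(\text{surjection})$, and $\psi_r:S_P\to S_{P'}$ has the form $\id\otimes(\text{injection})$. For tight $Q$, the relations $Q\leadsto P'\leadsto Q$ therefore imply $Q\leadsto P\leadsto Q$.

Finally, let $P\neq Q$ be free, say with $P_r<Q_r$ for some $r$. Choose such an $r$ with $P_r$ minimal. Then $P$ has a local minimum at $r$, and flipping it gives a free shape closer to $Q$. So any two free shapes are connected by flips which act as the identity.
\end{proof}

\begin{thm}\label{lattice}
The assignment
\[
U=\bigoplus_cU_c\ \longmapsto\ \widehat U=\bigoplus_PU_{c(P)}\otimes H^{\otimes h(P)}
\]
is an isomorphism from the lattice of $\mathscr C$-submodules of $\mathcal X$ to the lattice of submodules of $S$. Moreover, $\End_{\HH_n}(S)\cong\End_{\mathscr C}(\mathcal X)$.
\end{thm}

\begin{proof}
We claim that
\begin{equation}\label{morita}
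\mathscr A=\bigoplus_{P,Q}1_{c(Q)}\mathscr C1_{c(P)}\otimes\Hom_\F(H^{\otimes h(P)},H^{\otimes h(Q)}).
\end{equation}
By Theorem~\ref{action}, each generator acts on $S_P$ as $\theta\otimes g$, where $\theta$ is the identity or an elementary map. For the composites $\nu\mu$, note that one of the two maps comes from row (a) or (b), unless $n=2$ and both come from row (f). This gives the inclusion $\subseteq$.

For the reverse inclusion, by Lemma~\ref{link} it suffices to realise each elementary map $\theta$ as $\theta\otimes g\in\mathscr A$ with $g\neq0$. In (E1)--(E3), take the core with more crossings. Choose a tight shape with this core and with no return between the two relevant pieces, and flip the corner where they meet. The new shape has the other core. By row (c), (d) or (e), the map $\psi_r$ in the required direction is $\theta\otimes g$. Here $g\neq0$, also when $e=2$ and there is an extra map from row (a) or (b).

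For (E4) with $e\geqslant3$, choose a shape of the given type that touches a wall exactly once; spare steps can oscillate between the two heights nearest that wall. Flip the contact and use row (f). The case $e=n=2$ is immediate. This proves \eqref{morita}.

By \eqref{morita}, a submodule of $S$ is the direct sum of subspaces $U_P\otimes H^{\otimes h(P)}\subseteq S_P$, where $U_P$ depends only on $c(P)$. Such a sum is a submodule exactly when these subspaces form a $\mathscr C$-submodule. Similarly, an endomorphism of $S$ acts on $S_P$ as $\phi_{c(P)}\otimes\id$, where the only condition is that $\bigoplus_c\phi_c$ commutes with $\mathscr C$.
\end{proof}

\section{Composition series}\label{sec:comp}

\subsection{Tilting modules for $SL_2$}

Regard $V$ as the natural module of the group scheme $G=SL_2$ over $\F$. Let $\EE^{(h)}$ and $\FF^{(h)}$ be the divided powers of the raising and lowering operators, and let $\nabla(j)=\operatorname{Sym}^jV$. A \emph{highest weight vector} is a weight vector killed by $\EE^{(h)}$ for all $h>0$. We use the following facts; see \cite{Don} and \cite[II.4, II.E]{Jan}, and \cite{DP,TW} for (T2).
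\begin{itemize}
\item[(T1)] $V^{\otimes k}$ is a sum of indecomposable tilting modules $T(t)$ with $t\leqslant k$ and $t\equiv k\pmod2$, and $T(k)$ occurs. A tilting module $M$ has an increasing filtration with $M_j/M_{j-1}\cong\nabla(j)^{\oplus m_j}$, where $m_j$ is the dimension of its space of highest weight vectors of weight $j$. We have $\dim\End_G(M)=\sum m_j^2$, and a non-zero vector of weight $t$ in $T(t)$ generates a Weyl module.
\item[(T2)] $\Hom_G(V^{\otimes k},V^{\otimes k'})$ is spanned by composites of maps $\cap$ followed by insertions of $\cup$.
\item[(T3)] If $p=0$ or $t<p$, then $T(t)=\nabla(t)$ is simple. For $0<s<p$, the module $T(p-1+s)$ has the two factors $\nabla(p-1\pm s)$. If $p>0$ and $t+1=\sum_{l=0}^\ell t_lp^l$ in base $p$, with $t_\ell\neq0$, then
\[
T(t)\cong\bigotimes_{l<\ell}T(p-1+t_l)^{[l]}\otimes T(t_\ell-1)^{[\ell]},
\]
where $[l]$ denotes the Frobenius twist. Further, $T(t)$ is projective for the $i$th Frobenius kernel if $t\geqslant p^i-1$.
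\end{itemize}
Thus $\nabla(j)$ occurs in $T(t)$ at most once. It occurs exactly when $j$ belongs to
\[
\supp(t)=\{t_\ell p^\ell\pm t_{\ell-1}p^{\ell-1}\pm\dots\pm t_0-1\},
\]
where we put $\supp(t)=\{t\}$ if $p=0$.

Let $\VV_N$ be the sum of the $V^{\otimes k}$ with $0\leqslant k\leqslant N$ and $k\equiv N\pmod 2$, and let $A_N=\End_G(\VV_N)$. Choose idempotents $\pi_t\in A_N$ with $\pi_t\VV_N\cong T(t)$. They correspond to the simple $A_N$-modules $L(t)$, and $[M:L(t)]=\dim\pi_tM$ for every $A_N$-module $M$. The $k$th component $L(t)_k$ has dimension equal to the multiplicity of $T(t)$ in $V^{\otimes k}$.

Put $X(N,d)=(\VV_N)_d$. Then $X_\tau=X(N_\tau,d_\tau)$. By (T2), its subspaces stable under (E1) and the projections are precisely its $A_{N_\tau}$-submodules.

\subsection{Composition series of $X(N,d)$}

Fix $N\equiv d\pmod 2$ and write $X=X(N,d)$. In this subsection $j$ and $t$ have the parity of $d$. Put $\EE_j=\EE^{((j-d)/2)}$ for $j\geqslant|d|$. Define
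\[
X_{\leqslant j}=\{\xi\in X:\EE_{j'}\xi=0\text{ for all }j'>j\},\qquad X_{\leqslant|d|-2}=0.
\]
Let $W(j)$ be the space of highest weight vectors of weight $j$ in $\VV_N$. All of these spaces are $A_N$-modules. The next lemma is a form of James's Specht filtration of two-part permutation modules \cite[\S17]{James}.

\begin{lem}\label{cell}
For $|d|\leqslant j\leqslant N$, the operator $\EE_j$ induces an isomorphism $X_{\leqslant j}/X_{\leqslant j-2}\cong W(j)$.
\end{lem}

\begin{proof}
Take the filtration $(M_j)$ of $\VV_N$ from (T1). The map $\EE_j:\nabla(j)_d\to\nabla(j)_j$ is an isomorphism, and $M_j$ has no weight above $j$. Hence $X_{\leqslant j}=(M_j)_d$, and $\EE_j$ identifies the quotient with $(M_j)_j$. This is a subspace of $W(j)$, and both have dimension $m_j$.
\end{proof}

Since $\pi_tW(j)$ is the space of highest weight vectors of weight $j$ in $T(t)$, the factors of $W(j)$ are the $L(t)$ with $t\leqslant N$ and $j\in\supp(t)$, each once. If $p=0$ then $W(j)$ is simple, and we set $X_{j,j}=X_{\leqslant j}$ and $\gamma(j,j)=0$.

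Now assume that $p>0$. For $j\in\supp(t)$, write $j+1=\sum_l\eta_lt_lp^l$ with $\eta_l=\pm1$, taking $\eta_l=1$ when $t_l=0$. Set
\[
\theta_i=\sum_{l<i}\eta_lt_lp^l,\qquad C(j,t)=\{i\geqslant1:\theta_i<0\},\qquad\gamma(j,t)=\sum_{i\in C(j,t)}2^i.
\]
Let $\rho_i\in[0,p^i)$ be the residue of $j+1$ modulo $p^i$. As $|\theta_i|<p^i$, we have $\theta_i=\rho_i-p^i$ if $i\in C(j,t)$, and $\theta_i=\rho_i$ otherwise. Since $t_ip^i=|\theta_{i+1}-\theta_i|$, the numbers $j$ and $\gamma(j,t)$ determine $t$.

For $i\geqslant1$, define an $A_N$-submodule
\[
W(j)^i=\{\xi\in W(j)\cap\EE^{(p^i-1)}\VV_N\ :\ \FF^{(h)}\xi=0\text{ for }\rho_i\leqslant h<p^i\}.
\]

\begin{lem}\label{digits}
Let $t\leqslant N$ and $j\in\supp(t)$. Then $L(t)$ is a factor of $W(j)^i$ if and only if $i\in C(j,t)$.
\end{lem}

\begin{proof}
Applying $\pi_t$, we must test the two conditions on a non-zero highest weight vector $\xi\in T(t)$ of weight $j$. By (T3), we may take $\xi=\xi_0\otimes\dots\otimes\xi_\ell$, where each $\xi_l$ is a highest weight vector. For $l<\ell$, the weight of $\xi_l$ in $T(p-1+t_l)$ is $\omega_l=p-1+\eta_lt_l$.

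If $i>\ell$, then $i\notin C(j,t)$. Also $j\leqslant t\leqslant p^i-2$, so $j-2(p^i-1)<-t$ and $\xi$ is not in the image of $\EE^{(p^i-1)}$.

Suppose that $i\leqslant\ell$. By (T3), $T(t)$ is free over the local algebra spanned by the $\EE^{(h)}$ with $h<p^i$. The socle of this algebra is spanned by $\EE^{(p^i-1)}$, so $\xi$ is in the image of $\EE^{(p^i-1)}$. For $h<p^i$ we have
\[
\FF^{(h)}\xi=\sum\FF^{(h_0)}\xi_0\otimes\dots\otimes\FF^{(h_{i-1})}\xi_{i-1}\otimes\xi_i\otimes\dots\otimes\xi_\ell,
\]
summed over all ways of writing $h=\sum_{l<i}h_lp^l$ with $h_l\geqslant0$. The non-zero terms are linearly independent, as their tuples of weights differ. A term vanishes unless $h_l\leqslant\omega_l$ for all $l<i$, and $\sum_{l<i}\omega_lp^l=p^i-1+\theta_i$.

If $i\in C(j,t)$, the last sum is $\rho_i-1$. Hence $\FF^{(h)}\xi=0$ for $\rho_i\leqslant h<p^i$.

If $i\notin C(j,t)$, take $h_l=\min(\omega_l,p-1)$. Each $\FF^{(h_l)}\xi_l$ is non-zero: either $h_l=\omega_l$ and this is the opposite extremal vector, or $\xi_l$ has the top weight and generates a Weyl module. So $\FF^{(h)}\xi\neq0$ for
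\[
h=p^i-1-\sum_{l<i,\ \eta_l=-1}t_lp^l.
\]
This number satisfies $\rho_i=\theta_i\leqslant h<p^i$, so $\xi$ fails the second condition.
\end{proof}

For $t\leqslant N$ and $j\in\supp(t)$ with $j\geqslant|d|$, define
\[
X_{j,t}=\Bigl\{\xi\in X_{\leqslant j}\ :\ \EE_j\xi\in\sum_C\bigcap_{i\in C}W(j)^i\Bigr\}.
\]
The sum is over the finite sets $C$ of positive integers with $\sum_{i\in C}2^i\geqslant\gamma(j,t)$, and the empty intersection is $W(j)$. In every characteristic, we order the pairs $(j,t)$ by increasing $j$ and then by decreasing $\gamma(j,t)$.

\begin{prop}\label{seriesX}
The modules $X_{j,t}$, in this order, form a composition series of $X(N,d)$. The factor at $X_{j,t}$ is $L(t)$.
\end{prop}

\begin{proof}
For $p=0$ this is Lemma~\ref{cell}. Let $p>0$. As $W(j)$ is multiplicity-free, Lemma~\ref{digits} shows that $L(t')$ is a factor of $\bigcap_{i\in C}W(j)^i$ exactly when $C\subseteq C(j,t')$. So the factors of the sum defining $X_{j,t}$ are the $L(t')$ with $\gamma(j,t')\geqslant\gamma(j,t)$. These sums therefore form a composition series of $W(j)$, and we apply Lemma~\ref{cell}.
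\end{proof}

\subsection{Composition series of $S$}

The maps (E2)--(E4) strictly increase the degree of the type. We may therefore regard $L(t)$ as a simple $\mathscr C$-module supported in type $\tau$, for $|d_\tau|\leqslant t\leqslant N_\tau$ and $t\equiv d_\tau\pmod2$. By \eqref{morita}, it corresponds to a simple $\HH_n$-module
\[
D_\tau(t)=\bigoplus_{P\text{ of type }\tau}L(t)_{k(P)}\otimes H^{\otimes h(P)},
\]
and these modules are pairwise non-isomorphic. We grade $D_\tau(t)$ using only the factors $H$. Its graded character is then invariant under $q\mapsto q^{-1}$, which is the usual normalisation.

\begin{thm}\label{main}
Let $e\geqslant2$, and let the field and the bicharge be arbitrary. List the types in weakly decreasing order of degree. For each type $\tau$, order the submodules $X_{j,t}\subseteq X_\tau$ as in Proposition~\ref{seriesX}. Then the modules $\widehat U$ with
\[
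U=X_{j,t}\oplus\bigoplus_{\tau'\text{ before }\tau}X_{\tau'}
\]
form a graded composition series of $S_{((a),(b))}$. The factor indexed by $(\tau,j,t)$ is $D_\tau(t)\langle\deg\tau\rangle$. In particular,
\[
[S:D_\tau(t)]_q=q^{\deg\tau}\,\#\{j\in\supp(t):j\geqslant|d_\tau|\}=q^{\deg\tau}\dim T(t)_{d_\tau}.
\]
\end{thm}

\begin{proof}
Each $U$ is stable under (E1), and also under (E2)--(E4) since these raise the degree. By Proposition~\ref{seriesX}, the modules $U$ form a composition series of $\mathcal X$. Now apply Theorem~\ref{lattice}, recalling that $X_\tau$ lies in degree $\deg\tau$.
\end{proof}

\begin{rmk}
The sign automorphism of $\HH_n$ \cite[\S3.3]{KMR} negates residues, and so exchanges rows and columns in \eqref{pres}. Together with \cite{S1}, Theorem~\ref{main} thus covers every bipartition in which each component is a row or a column.
\end{rmk}

In large characteristic the whole lattice has a closed form. Compare \cite{PS} for $\F=\mathbb C$.

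\begin{cor}\label{large}
Suppose that $p=0$, or that $p>N_\tau$ for all $\tau$. Then $S$ has one composition factor $D_\tau(t)$ for each core $(\tau,t)$. Draw an arrow between two cores whenever there is a map (E2), (E3) or (E4) from the first to the second. The submodules of $S$ correspond to the sets of cores which are closed under following arrows.
\end{cor}

\begin{proof}
All relevant tensor powers of $V$ are semisimple. So $X_\tau$ is the multiplicity-free sum of its $T(t)$-isotypic parts $L(t)$. By the Clebsch--Gordan rule, (E2) and (E3) map $L(t)$ into $L(t-1)\oplus L(t+1)$.

Let $\zeta_t\in L(t)$ be the sum of the basis tensors in $X_{\tau,t}$. Deletion sends $\zeta_t$ to the corresponding vector $\zeta_{t-1}$. Insertion sends it to a tensor with non-zero image in $\operatorname{Sym}^{t+1}V$, since $t<p$ or $p=0$. So both components are non-zero whenever their target cores occur. The maps (E4) involve only $t=0$. Now use Theorem~\ref{lattice}.
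\end{proof}

No description of this kind is possible in general.

\begin{prop}\label{wild}
Let $p>0$, $\kappa_1=\kappa_2$ and $a=b=e(p^\ell-1)$. Then $S$ has a composition factor of multiplicity $2^\ell$. Its submodule lattice maps onto the lattice of ideals of $B=\F[\chi_1,\dots,\chi_\ell]/(\chi_1^2,\dots,\chi_\ell^2)$. In particular, if $\ell\geqslant2$ and $\F$ is infinite, then $S$ has infinitely many submodules.
\end{prop}

\begin{proof}
Here $\mathcal X=X(t,0)$ with $t=2p^\ell-2$, and $T(t)=\bigotimes_{l<\ell}T(2p-2)^{[l]}$. Both $T(t)_0$ and $\End_G(T(t))$ have dimension $|\supp(t)|=2^\ell$.

The indecomposable module $T(2p-2)$ has a trivial submodule and a trivial quotient. It therefore has a square-zero endomorphism which is non-zero on its two-dimensional zero weight space. Taking tensor products and comparing dimensions gives $\End_G(T(t))\cong B$, with $T(t)_0$ free of rank one. Finally, $U\mapsto\pi_tU$ maps the submodule lattice of $\mathcal X$ onto the lattice of $B$-submodules of $T(t)_0$.
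\end{proof}

\subsection{Endomorphisms of $S$}

The next result decides when $S$ is decomposable. Indecomposability for $e\neq2$ and $\kappa_1\neq\kappa_2$ is known from \cite{FS}, and decomposability in the second case below was studied in \cite{SS,MuSS}.

\begin{thm}\label{endo}
\begin{enumerate}
\item If $\kappa_1\neq\kappa_2$ or $a\not\equiv b\pmod e$, then $\End_{\HH_n}(S)=\F$.
\item Otherwise, put $d=|a-b|/e$ and $s=\lfloor\min(a,b)/e\rfloor$. Then $\End_{\HH_n}(S)$ is isomorphic to the endomorphism algebra of the permutation module $M^{(d+s,s)}$ of $\F\mathfrak S_{d+2s}$. The number of indecomposable summands of $S$ is the number of $i\in\{0,\dots,s\}$ with $\binom{d+2i}{i}\neq0$ in $\F$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\id-\cup\,\cap$ swaps two tensor factors, $\mathscr C$ contains all place permutations of each $X_c$.

1. At least one of $x_0$ and $x_n$ is not a wall. The generator $z$ corresponds to $\zeta=v_-^{\otimes k}\otimes v_+^{\otimes k'}\in X_c$ for some core $c$, and $\zeta$ generates $\mathcal X$. Let $\phi\in\End_{\mathscr C}(\mathcal X)$. It suffices to show that $\phi(\zeta)\in\F\zeta$. This is clear if $kk'=0$, for then $\dim X_c=1$.

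Let $k,k'\geqslant1$, and suppose that $x_0$ is not a wall. Then $c=((-,\beta),k+k')$, and the core $((+,\beta),k+k'-1)$ also occurs. By (E2) and place permutations, $\mathscr C$ contains the map deleting $v_+$ from any given position. For the first $k$ positions these maps kill $\zeta$, and hence kill $\phi(\zeta)$. So every tensor in $\phi(\zeta)$ starts with $v_-^{\otimes k}$, and by weights it equals $\zeta$. If instead $x_n$ is not a wall, we use (E3) and the last $k'$ positions.

2. Now $\mathcal X=X(N,\pm d)$ with $N=d+2s$, and its top component is $M^{(d+s,s)}$. Restricting endomorphisms to this component is injective, because inserting $\cup$ is injective. It is surjective because the Schur algebra $\End_{\mathfrak S_N}(V^{\otimes N})$ is generated by the divided powers and weight projections \cite{DG}, and these operators commute with $A_N$ on $\VV_N$.

So $\End_{\HH_n}(S)$ is the truncation of the Schur algebra to the weight $\pm d$. Its simple modules are the non-zero spaces of that weight in the simple $G$-modules of highest weight $d+2i\leqslant N$. Such a space has dimension at most one, and it is non-zero exactly when $\binom{d+2i}i\neq0$ in $\F$, by Steinberg's tensor product theorem. The algebra is thus basic, with the stated number of simple modules.
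\end{proof}

\subsection{Cases I--IV: $S_{((n-m),(1^m))}$ with $e=2$}

Let $e=2$ and $N=\lfloor(n-x_0)/2\rfloor$. We number the cases as in \cite{S1}.

\begin{thm}\label{hooks}
The module $S_{((n-m),(1^m))}$ has a filtration with the following layers, listed from bottom to top. Each layer has as a basis the $f_\eps$ whose tableaux satisfy the stated condition.
\[
\begin{array}{c|l|l|c|c}
\text{Case}&\text{hypothesis}&\text{tableaux}&d_\tau&\deg\tau\\\hline
\mathrm I&\kappa_1=\kappa_2,\ n=2N&\text{all}&N-m&0\\\hline
\mathrm{II}&\kappa_1=\kappa_2,\ n=2N+1&n\text{ in the leg}&N-m+1&1\\
&&n\text{ in the arm}&N-m&0\\\hline
\mathrm{III}&\kappa_1\neq\kappa_2,\ n=2N+1&1\text{ in the arm}&N-m&1\\
&&1\text{ in the leg}&N-m+1&0\\\hline
\mathrm{IV}&\kappa_1\neq\kappa_2,\ n=2N+2&1\text{ in the arm, $n$ in the leg}&N-m+1&2\\
&&1\text{ and $n$ in the arm}&N-m&1\\
&&1\text{ and $n$ in the leg}&N-m+2&1\\
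&&1\text{ in the leg, $n$ in the arm}&N-m+1&0
\end{array}
\]
The layer of type $\tau$ has a composition series indexed by the pairs $(j,t)$ with
\[
|d_\tau|\leqslant j\leqslant t\leqslant N,\qquad t\equiv d_\tau\pmod2,\qquad j\in\supp(t).
\]
These are ordered by increasing $j$ and then by decreasing $\gamma(j,t)$. The factor at $(j,t)$ is $D_\tau(t)\langle\deg\tau\rangle$, of dimension $\sum_k\binom Nk2^{N-k}\dim L(t)_k$. In Cases II--IV the Specht module is indecomposable.
\end{thm}

\begin{proof}
We have $S_{((n-m),(1^m))}\cong S_{((n-m),(m))}$. When $e=2$, no path is free, initial and final pieces have length one, and all other pieces have length two. Hence $\alpha=\eps_1$ and $\beta=\eps_n$ when these pieces are present, and $d_\tau=(n-2m-\alpha-\beta)/2$. There are $N$ crossings and returns in total. So $N_\tau\in\{N-1,N\}$, and the core $(\tau,k)$ belongs to $\binom Nk$ shapes, each with $N-k$ returns. Now apply Theorems~\ref{main} and~\ref{endo}.
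\end{proof}

\begin{ex}
Let $e=2$ and $\kappa_1=\kappa_2$. The $35$-dimensional module $S_{((4),(1^3))}$ belongs to Case II with $N=3$. Its bottom layer has $d_\tau=1$ and its top layer has $d_\tau=0$. The pairs $(j,t)$ and the dimensions of the factors, from bottom to top, are as follows.
\[
\begin{array}{c|l|l|l}
p&\text{bottom layer}&\text{top layer}&\text{dimensions}\\\hline
0\text{ or }\geqslant5&(1,1),(3,3)&(0,0),(2,2)&14,1,14,6\\
3&(1,3),(1,1),(3,3)&(0,0),(2,2)&1,13,1,14,6\\
2&(1,1),(3,3)&(0,2),(0,0),(2,2)&14,1,6,8,6
\end{array}
\]
\end{ex}

\end{document}
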